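\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{challenge}{Challenge}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Phi}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{The Cooperation Gain of Massive MIMO Cellular Networks\\
under Backhaul Latency}
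\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of the gain of base station (BS) cooperation survives
when the backhaul is slower than the fading. In our model, $N$ BSs with $M$
antennas each serve $K$ users, $M\le K\le NM$, over i.i.d. Rayleigh fading.
The BSs share all payload data. Each BS knows its own outgoing channels in
real time, but learns the other channels only after they are completely
outdated. For coherence times of up to $M$ symbols, we show that the sum
degrees of freedom (DoF) are $(1+o(1))K/\log(K/M)$ as $K/M\to\infty$,
uniformly in $M$. Hence a fully loaded network has about $N/\log N$ times
the DoF of one BS. The converse covers all codes, even with output feedback,
and both bounds hold at finite SNR with per-user offsets that do not depend
on $M$. If each BS tracks only the users of its own cell, the cooperation
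gain disappears as $M$ grows. We also find the order of the DoF between these
two cases. Finally, we show that a condition on the coherence time is
necessary: with sufficiently long coherence and sufficiently many BSs, nearly
$K/2$ DoF are achievable under any latency.
\end{abstract}

\section{Introduction}

Cooperative MIMO turns $N$ BSs with $M$ antennas each into one array with
$NM$ degrees of freedom (DoF) \cite{Gesbert}. It requires the BSs to share
payload data and channel state information (CSI). The data can be sent ahead
of time, but the CSI may be outdated when it has crossed the backhaul. This
difficulty led Liu and Lau \cite{LiuLau} to replace cooperation by
hierarchical precoding, in which the BSs exchange only channel statistics and
each BS uses real-time CSI of its own users. Their work raises a basic
question: what is the best that \emph{any} scheme can do when local CSI is
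fresh and everything learned over the backhaul is stale?

Each kind of CSI has a standard use. With fresh local CSI, zero-forcing (ZF)
at one BS gives $M$ DoF. With stale global CSI alone, Maddah-Ali and Tse
(MAT) \cite{MAT} showed that $K\le NM$ users have exactly
$K/(1+\frac12+\cdots+\frac1K)$ DoF, which is $o(M)$ when $M\to\infty$ with
$N$ fixed. Thus neither scheme gives a cooperation gain in the massive MIMO
limit.

Much less is known about the combination. Yi, de Kerret and Gesbert
\cite{Yi} found the DoF of two single-antenna cells with backhaul delay, when
each user reports both of its links to its serving BS. Lee, Tandon and Heath
\cite{Lee} gave schemes with local and moderately delayed CSI for two and
three receivers. Miretti and Sta\'nczak \cite{Miretti} optimized linear
precoders under timely local and delayed global CSI. Results for many users
with mixed or hybrid CSI \cite{deKerret,Lashgari} concern a single
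transmitter. The usual outer bound for distributed CSI gives the knowledge of
all transmitters to one node \cite{Bazco}. Here that node would have perfect
CSI, so the bound is trivial. To our knowledge, the DoF of large networks
were therefore only known to lie between the order of $M+K/\log K$ and $K$.

In this paper, we show that the answer is $K/\log(K/M)$ to first order. Two
difficulties have to be overcome.
\begin{itemize}
\item \textbf{Loss that Grows with the Array Size}: The MAT scheme loses a
factor $\log K$, which increases with $M$. Local CSI must be used to remove
the part $\log M$, although no BS knows the current channel of the joint
array.
\item \textbf{Lack of Statistical Equivalence}: The converse in \cite{MAT}
uses the fact that the transmitter cannot tell the users' current channels
apart. In our model, every current channel coefficient is known to some BS.
\end{itemize}
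For the first, we stop the MAT scheme after about $K/M$ phases and let a
single BS deliver what remains to many user groups at once. For the second,
we prove an entropy inequality which says that all BSs together can hide
their signal from only about $M$ users, however large $N$ is.

Several earlier ideas are used. Multicast to $M$ groups with about $1/2$ DoF
each is known from \cite{Gou,MaddahAli}. We obtain a causal finite-SNR
version by a variant of ergodic alignment \cite{Nazer}. Quantized versions of
the MAT scheme appear in \cite{Vahid,He}, and our decoding analysis follows
\cite{ADT}. Bounding the probability that two inputs produce the same output
is the aligned images idea of Davoodi and Jafar \cite{Davoodi}. We extend it
to inputs that depend on the current channel.

\textit{Notations}: Logarithms are natural and
$\phi_j=\sum_{i=1}^{j}1/i$, with $\phi_0=0$. The spectral and Frobenius norms
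are $\|\cdot\|$ and $\|\cdot\|_F$, and $(\cdot)^\dagger$ is the Hermitian
transpose. $\mathbf{A}_{\cS}$ consists of the rows of $\mathbf{A}$ indexed by
$\cS$. Differential entropy is $h(\cdot)$. The letter $c$ denotes positive
absolute constants that may change from line to line.

\section{System Model}

\subsection{Cooperative Massive MIMO Cellular Network}

There are $N\ge2$ BSs with $M$ antennas each and $K$ single-antenna users,
where $M\le K\le NM$. A time slot consists of $T$ channel uses. In slot $t$,
\[
\bY(t)=\sum_{n=1}^{N}\bH_n(t)\bX_n(t)+\bZ(t)=\bH(t)\bX(t)+\bZ(t),
\]
where $\bX_n(t)\in\mathbb{C}^{M\times T}$ is the input of BS $n$,
$\bH_n(t)\in\mathbb{C}^{K\times M}$, and user $k$ receives row $k$ of
$\bY(t)$. All channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$. Each
BS has average power at most $P$ per channel use.

\subsection{Information Available at the BSs}

The users are partitioned into $s$ \emph{clusters} of equal size, where
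$1\le s\le N$. Each BS \emph{tracks} one cluster, and each cluster is tracked
by at least one BS.

\begin{assumption}[Backhaul Latency]\label{asm}
The input $\bX_n(t)$ is a function of the rows of $\bH_n(t)$ that belong to
the cluster tracked by BS $n$, and of
\[
\Omega_t=\big(W_1,\dots,W_K,\ \bH(1),\dots,\bH(t-1),\
\bY(1),\dots,\bY(t-1)\big),
\]
where the $W_k$ are independent uniform messages. User $k$ decodes $W_k$ from
its own outputs and all channel matrices. All nodes may share a random seed.
\end{assumption}

If $s=1$, each BS knows all of its outgoing links in real time. If $s=N$, it
knows only the links to its own users, as in \cite{LiuLau}. The outer bounds
below allow everything in Assumption \ref{asm}. The schemes use no output
feedback and tolerate any fixed latency.

\begin{defn}[Capacity and DoF]
$C_s(P)$ is the supremum of the sum rates, in nats per channel use, that are
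achievable with vanishing error probability. The sum DoF are
$D_s=\limsup_{P\to\infty}C_s(P)/\log P$. The \emph{cooperation gain} is
$D_s/M$.
\end{defn}

\section{Capacity under Backhaul Latency}

Define
\[
\lambda=\log\frac{K}{M},\qquad \lambda_T=\log\frac{K}{M+T}.
\]

\begin{thm}[Full Local CSI]\label{thm:main}
For all $P>0$,
\begin{equation}\label{eq:mainlow}
\frac{C_1(P)}{K}\ge\frac{\log P}{\lambda+6}-5,
\end{equation}
and if $\lambda_T\ge8$, then
\begin{equation}\label{eq:mainup}
\frac{C_1(P)}{K}\le\frac{\log(1+P)}{\lambda_T-2\log\lambda_T-1}+cN^3 .
\end{equation}
Consequently, uniformly in $M$, $N$ and $T\le M$,
\[
D_1=(1+o(1))\,\frac{K}{\log(K/M)}\qquad\text{as }K/M\to\infty .
\]
\end{thm}

For $K=NM$, the cooperation gain is thus $(1+o(1))N/\log N$. The offsets in
(\ref{eq:mainlow}) and (\ref{eq:mainup}) do not depend on $M$. Hence the same
law holds if one first lets $M\to\infty$ at fixed power, as is usual in
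massive MIMO, and then lets $P\to\infty$.

The next theorem shows how much local CSI this gain requires.

\begin{thm}[Partial Local CSI]\label{thm:partial}
\mbox{}
\begin{enumerate}
\item With implied constants that depend only on $T$,
\[
D_s=\Theta\!\left(\frac{K}{\min\{1+\log K,\ s+\lambda\}}\right).
\]
\item Fix $N$ and $s\ge2$, and let $K\to\infty$ with $K\le sM$ and $T=o(K)$.
Then $D_s=(1+o(1))K/s$, which is achieved by ZF at a single BS. Moreover, for
each $\epsilon>0$ there is a constant $c_{N,\epsilon}$ such that, for all $P$,
\[
\limsup_{K\to\infty}\frac{C_s(P)}{K}
\le\Big(\frac1s+\epsilon\Big)\log(1+P)+c_{N,\epsilon}.
\]
\end{enumerate}
\end{thm}

Both theorems are derived in Appendix \ref{app:main} from the bounds of
Sections \ref{sec:inner} and \ref{sec:outer}. To interpret them, let $K=NM$
and $M\to\infty$. If each BS tracks only its own cell, the cooperation gain
tends to one, despite data sharing, stale CSI and output feedback. If each BS
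tracks a fraction $1/\log N$ of the users, the gain already has the optimal
order $N/\log N$.

\begin{example}
Let $N=19$, $M=48$, $K=912$ and $s=1$. ZF at one BS gives $48$ DoF and the
MAT scheme gives fewer than $124$. Inequality (\ref{eq:simple}) below gives
more than $165$. As $M\to\infty$ with $K=19M$, the DoF of these three schemes
divided by $M$ tend to $1$, to $0$, and to more than $3.4$, respectively.
\end{example}

The restriction on $T$ in Theorem \ref{thm:main} cannot simply be dropped.

\begin{thm}[Long Coherence and Many BSs]\label{thm:long}
Let $p\ge2$ be an integer, $T=p^K$ and $N\ge T$. Then, even for $M=1$,
\[
D_1\ge\frac{K}{1+(1+1/p)^K},
\]
which tends to $K/2$ as $p\to\infty$.
\end{thm}

The proof is in Appendix \ref{app:long}.

\begin{rem}[Scope of the Results]
As in \cite{MAT}, the CSI is exact, its acquisition is free, and the coding
delay is unconstrained. The spatial correlation used in \cite{LiuLau} is not
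modeled. Bound (\ref{eq:mainup}) says nothing when $T$ is comparable to $K$
or larger, whereas (\ref{eq:mainlow}) holds for every $T$.
\end{rem}

\section{Hierarchical Transmission Scheme}\label{sec:inner}

By running $T$ codes in parallel, each using one symbol per slot, we may take
$T=1$ in this section. A message has \emph{order} $j$ if it is intended for
all users in a set of size $j$. Phase $j$ of the MAT scheme converts messages
of order $j$ into messages of order $j+1$, in a time proportional to $1/j$.
The loss $\log M$ comes from the phases with $j>K/M$.

\begin{challenge}[Removal of the Late Phases]
Deliver messages of order about $K/M$ to all users at a constant number of
DoF per user, with the CSI of one BS and without a power loss that grows with
$M$.
\end{challenge}

The BS repeats its signal in a later slot, in which the channel of every user
is reflected about the mean channel of its group. After adding the two
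outputs, all users in a group see the same channel. The BS can then apply ZF
as if each group were one user.

\begin{lem}[Local Multicast]\label{lem:multicast}
Suppose one BS knows in real time its channels to $G\le M$ disjoint groups of
at most $J$ users each. It can simultaneously send a message to every group
at any rate below
$\frac12\log\frac{P(M-G+1)}{JG}$.
\end{lem}

The proof is in Appendix \ref{app:multicast}. The early phases are carried
out jointly by the BSs, and use only stale CSI.

\begin{lem}[One Cooperative Phase]\label{lem:phase}
Let $1\le j<K$ and $0<r<\log\frac{P}{2e}$. Suppose every $j$-set of users has
a message of $(K-j+1)qr$ nats. After $q\binom Kj$ channel uses and the
arrival of their CSI, the BSs can compute
\begin{itemize}
\item a message of $jqr$ nats for every $(j+1)$-set, and
\item a private \emph{correction} of at most $4q\binom Kj$ nats for every user,
\end{itemize}
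with the following property. A user that obtains its correction and its
messages of order $j+1$ decodes its messages of order $j$, with error
probability tending to zero as $q\to\infty$.
\end{lem}

The proof is in Appendix \ref{app:phase}. For integers $J\ge1$ and
$1\le G\le M$ with $JG\le K$, the overall scheme is as follows.

\smallskip
\textbf{Step 1} (Cooperative stage): Apply Lemma \ref{lem:phase} for
$j=1,\dots,J-1$.

\textbf{Step 2} (Local stage): For each cluster in turn, one BS that tracks
it delivers the messages of order $J$ to their recipients in that cluster,
$G$ messages at a time, by Lemma \ref{lem:multicast}.

\textbf{Step 3}: Treat the corrections as new private messages and return to
Step 1.
\smallskip

\begin{thm}[Achievable Rate]\label{thm:inner}
Let
\[
r^\star=\log\Big(P\min\Big\{\frac1{2e},\frac{M-G+1}{JG}\Big\}\Big),\qquad
\tau=\phi_{J-1}+\frac{2s(K-J+1)}{JG}.
\]
Then $C_s(P)/K\ge r^\star/\tau-4$.
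\end{thm}

The proof is in Appendix \ref{app:inner}. For $K=NM$, the choice $J=N$, $G=M$
gives
\begin{equation}\label{eq:simple}
D_s\ge\frac{NM}{\phi_{N-1}+2s}.
\end{equation}

\section{Outer Bound}\label{sec:outer}

\begin{challenge}[Converse with Distributed CSI]
Bound the performance of arbitrary encoders using only the fact that the
input of each BS does not depend on the current channels of the other BSs.
\end{challenge}

The key step concerns a single slot, so we drop the index $t$. It states that
if a set $\cS$ of users learns little from the slot, then further users can
add little.

\begin{lem}[Entropy Inequality for Local CSI]\label{lem:key}
Let $\Omega$ be independent of $(\bH,\bZ)$, and let $V$ be a function of
$\Omega$. Let each $\bX_n$ have finite power and be a function of $\Omega$
and the tracked rows of $\bH_n$. Let $\cS$ and $\cB$ be disjoint sets of $L$
and $B$ users, with $L\ge B\ge T$. Let $m$ be either
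\begin{enumerate}
\item[(a)] $M+T$, or
\item[(b)] the largest number of users of $\cS$ in one cluster.
\end{enumerate}
If $m\le 2L/3$, then
\[
I(\Omega;\bY_{\cB}\mid\bY_{\cS},\bH,V)\le
\frac{B+T}{L-m}\,I(\Omega;\bY_{\cS}\mid\bH,V)+cN^3(B+M)T .
\]
\end{lem}

The proof is in Appendix \ref{app:key}. The essential point is that $m$ in
case (a) does not grow with $N$. Applying the lemma to a growing sequence of
user sets gives the following bound.

\begin{thm}[Outer Bound]\label{thm:outer}
Let $B\ge\max\{T,2\}$ be an integer. Suppose that either
\[
\text{(a)}\ \ B\ge2(M+T),\ \ \kappa\ge\frac{B+T}{B-M-T},
\qquad\text{or}\qquad
\text{(b)}\ \ s\ge2,\ \ \kappa\ge\frac{s(B+T)}{(s-1)(B-1)} .
\]
If $\Lambda\triangleq\log\frac{K}{(1+\kappa)B}\ge0$, then
\[
\frac{C_s(P)}{K}\le\frac{\log(1+P)}{\sigma}+cN^3\Big(1+\frac MB\Big),
\qquad
\sigma=1+\frac{1-e^{-(\kappa-1)\Lambda}}{\kappa-1}.
\]
\end{thm}

The proof is in Appendix \ref{app:outer}.

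\section{Conclusion}

For coherence times of up to $M$ symbols, backhaul latency costs a fully
loaded network of $N$ cooperating BSs a factor $(1+o(1))\log N$ in DoF. This
factor does not depend on the array size, and no code avoids it. The
remaining gain $N/\log N$ requires each BS to know its own links to users of
other cells. With own-cell CSI only, there is no DoF gain in the massive MIMO
limit. Three questions remain open: the term of order $\log\lambda$ between
our bounds on $K/D_1$, the DoF for $T\ge K$ with a moderate number of BSs,
and the extension to rank-deficient spatial correlation.

\appendix

\subsection{Proof of Lemma \ref{lem:multicast}}\label{app:multicast}

Here and in Appendix \ref{app:phase}, we use the following fact. If $\chi_k$
is the squared norm of a $\mathcal{CN}(\mathbf 0,\bI_k)$ vector, then
$\E\log\chi_k$ is the digamma function at $k$, and hence
\begin{equation}\label{eq:digamma}
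\E\log\chi_k\ge\log(k/2).
\end{equation}

Let $\bh_k$ be the row channel from the BS to user $k$, and let $\bar\bh_g$
be its average over group $\cJ_g$. Define the \emph{mirror map} by
$\bh_k\mapsto2\bar\bh_g-\bh_k$ for $k\in\cJ_g$. It is a unitary involution,
so it preserves the channel law. It also fixes every $\bar\bh_g$. The vectors
$\bar\bh_g\sim\mathcal{CN}(\mathbf 0,\bI_M/|\cJ_g|)$ are independent. Let
$\mathbf f_g$ be their unit-norm ZF beamformers. Then
$\bar\bh_{g'}\mathbf f_g=0$ for $g'\ne g$, and $|\bar\bh_g\mathbf f_g|^2$ is
distributed as $\chi_{M-G+1}/|\cJ_g|$.

Partition a large centered ball of the channel space into finitely many cells
of diameter at most $\delta$. After taking the common refinement with the
mirrored partition, the mirror image of every cell is a cell of the same
probability. Slots whose channel is outside the ball are unused. In any other
slot, the BS checks whether an earlier unpaired slot had its channel in the
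mirror cell. If so, it repeats the input of that slot and pairs the two slots.
Otherwise it sends $\bx=\sqrt{P/G}\sum_g\mathbf f_g\xi_g$, where $\xi_g$ is
the next symbol of a Gaussian codeword for group $g$. By the law of large
numbers, the fraction of used slots that remain unpaired tends to zero.

Let a prime mark the second slot of a pair. For $k\in\cJ_g$,
\[
y_k+y_k'=(2\bar\bh_g+\mathbf e_k)\bx+z_k+z_k',\qquad\|\mathbf e_k\|\le\delta .
\]
The SINR is at least
$(P/G)(2|\bar\bh_g\mathbf f_g|-\delta)_+^2/(2+\delta^2P)$. Let $\delta\to0$
and let the ball grow. Then every rate below
\[
\frac12\,\E\log\Big(1+\frac{2P\chi_{M-G+1}}{JG}\Big)
\ge\frac12\log\frac{P(M-G+1)}{JG}
\]
is achievable, where we used (\ref{eq:digamma}).

\subsection{Proof of Lemma \ref{lem:phase}}\label{app:phase}

\subsubsection*{Encoding}
Fix $K$ of the $NM$ antennas, and let $\bh_k$ now be the row channel from
these antennas to user $k$. For each $j$-set $\cJ$, the BSs send its message
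in $q$ channel uses, with a random codebook whose symbols are
$\bx\sim\mathcal{CN}(\mathbf 0,\frac PM\bI_K)$. This meets the power
constraints.

When the CSI has arrived, the BSs round $\bh_k\bx$ to the nearest Gaussian
integer $o_k$, for each $k\notin\cJ$ and each channel use. They apply two
independent uniformly random hash functions to the sequence of the $o_k$. The
first gives $u_{k,\cJ}$, an element of a cyclic group of size $e^{qr}$. The
second gives $4q$ nats, which are added to the correction of user $k$.
Rounding these sizes to integers has no effect on the rates. For a
$(j+1)$-set $\cJ'$, the new message consists of the $j$ successive
differences of the $j+1$ elements $u_{k,\cJ'\setminus\{k\}}$, $k\in\cJ'$.

\subsubsection*{Recovery of the hashes}
The difference between $o_k$ and the rounded output $y_k$ is a Gaussian
integer of modulus at most $|z_k|+\sqrt2$. Its entropy is therefore at most
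$\log\big(\pi e((1+\sqrt2)^2+\frac16)\big)<4$. By the Slepian--Wolf theorem,
user $k$ recovers the sequence of the $o_k$ from its outputs and its
correction. It thus knows $u_{k,\cJ}$ for all $\cJ\not\ni k$.

Now let $i\in\cJ$, $k\notin\cJ$ and $\cJ'=\cJ\cup\{k\}$. User $i$ knows
$u_{i,\cJ'\setminus\{i\}}$ and the differences for $\cJ'$, so it obtains
$u_{k,\cJ}$.

\subsubsection*{Recovery of the message}
For a set $\cB$ of $b$ users outside $\cJ$, let
$I_{\cB}=I(\bx;y_i,o_{\cB}\mid\bH)$. The entropy of a vector rounded to unit
cells is at least its differential entropy. Also,
$h(y_i\mid o_{\cB},\bH)\ge h(\bh_i\bx\mid\bH_{\cB}\bx,\bH)$. Hence
\[
I_{\cB}\ge h(\bH_{\cB\cup\{i\}}\bx\mid\bH)-\log\pi e
\ge\sum_{l=0}^{b}\E\log\frac{P\chi_{K-l}}{M}
\ge(b+1)\log\frac{PK}{2eM}>(b+1)r .
\]
Here we used (\ref{eq:digamma}) and
$\prod_{l=0}^b(K-l)\ge(K!)^{(b+1)/K}\ge(K/e)^{b+1}$.

User $i$ looks for a codeword that has the correct hashes $u_{k,\cJ}$ and
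satisfies the following test. For every $\cB$, the information density
between the codeword and $(y_i,o_{\cB})$ exceeds $q(I_{\cB}-\delta)$, where
$o_{\cB}$ is computed from that codeword. The true codeword passes with
probability tending to one.

For a false codeword, let $\cB$ be the set of $k\notin\cJ$ at which its
rounded sequence equals the true one. For a given $\cB$, it has this set and
passes the test with probability at most $e^{-q(I_{\cB}-\delta)}$. Its other
hashes then match with probability $e^{-qr(K-j-b)}$. The error probability is
thus at most
\[
o(1)+\sum_{\cB}e^{qr(K-j+1)}\,e^{-qr(K-j-b)}\,e^{-q(I_{\cB}-\delta)},
\]
which tends to zero for small $\delta$. Averaged over the codebooks and
hashes, this holds for every value of the message. So the messages need not
be uniform or independent.

\subsection{Proof of Theorem \ref{thm:inner}}\label{app:inner}

If $r^\star\le4\phi_{J-1}$, there is nothing to prove. Otherwise take
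$4\phi_{J-1}<r<r^\star$, and start with $\ell$ nats per user. Use Lemma
\ref{lem:phase} with $q_1=\ell/(Kr)$ and $q_{j+1}=jq_j/(K-j)$, so that the
message sizes of consecutive phases agree. By induction,
$q_j\binom Kj=\ell/(jr)$. Step 1 therefore takes $\phi_{J-1}\ell/r$ channel
uses. It leaves messages of order $J$ with total size
\[
\binom KJ(K-J+1)q_Jr=\frac{\ell(K-J+1)}{J}.
\]

In Step 2, the active BS spends equal time on every $G$-tuple of disjoint
$J$-sets. It applies Lemma \ref{lem:multicast} to their nonempty
intersections with its cluster, at rate $r/2$ each. Over all $s$ clusters,
this takes $2s\ell(K-J+1)/(JGr)$ channel uses. One round thus takes
$\tau\ell/r$ channel uses, and leaves corrections of at most $\theta\ell$
nats per user, where $\theta=4\phi_{J-1}/r<1$.

Run $u$ rounds and send the last corrections, of at most $\theta^u\ell$ nats
per user, by time division. The users decode the rounds and phases in reverse
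order. The time spent waiting for CSI between phases does not grow with
$\ell$. Letting $\ell\to\infty$ and then $u\to\infty$ gives the rate
$r(1-\theta)/\tau\ge r/\tau-4$ per user. Finally, let $r\to r^\star$.

\subsection{Proof of Lemma \ref{lem:key}}\label{app:key}

We use two standard facts. A $p\times q$ matrix with i.i.d.
$\mathcal{CN}(0,1)$ entries has $\E\|\cdot\|^2\le c(p+q)$. The
Donsker--Varadhan inequality states that, for integrable $f(\bH,\Xi)$,
\begin{equation}\label{eq:DV}
\E f(\bH,\Xi)\le I(\bH;\Xi)+\log\E e^{f(\bH^\circ,\Xi)},
\end{equation}
where $\bH^\circ$ has the law of $\bH$ and is independent of $\Xi$. We also
need the following bound.

\begin{lem}\label{lem:ent}
A random matrix $\bU\in\mathbb C^{p\times T}$ with a density satisfies
\[
h(\bU)\le(p+T)\,\E\log\det(\bI_T+\bU^\dagger\bU)+pT\log\frac{2\pi e}{p+T}.
\]
\end{lem}

\begin{IEEEproof}
For $\mathbf A\succ0$, an integer $k>T$ and a row $\mathbf u\in\mathbb C^T$,
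\[
\int\det(\mathbf A+\mathbf u^\dagger\mathbf u)^{-k}\,d\mathbf u
=\pi^T\frac{(k-T-1)!}{(k-1)!}\,(\det\mathbf A)^{1-k}.
\]
Integrating one row at a time gives
\[
\int\det(\bI_T+\bU^\dagger\bU)^{-(p+T)}\,d\bU
=\frac{\pi^{pT}}{\prod_{i=1}^T\prod_{j=1}^p(i+j-1)}.
\]
The denominator is at least
$\max\{(T!)^p,(p!)^T\}\ge\big(\frac{p+T}{2e}\big)^{pT}$. Now bound $h(\bU)$
by the cross-entropy with the normalized integrand.
\end{IEEEproof}

It suffices to prove Lemma \ref{lem:key} conditionally on each value of $V$,
so we omit $V$. Write $a=I(\Omega;\bY_{\cS}\mid\bH)$ and
$\bH_{\cS}=\bF=[\bF_1,\dots,\bF_N]$.

\subsubsection*{Step 1 (Two inputs with the same output)}
Draw $\Omega'$ from the conditional law of $\Omega$ given $(\bH,\bY_{\cS})$,
conditionally independently of everything else. Let $\bX'$ be the input that
the encoders produce from $\Omega'$ and $\bH$. Put $\bD=\bX-\bX'$, with
blocks $\bD_n$. Each $\bD_n$ is a function of $(\Omega,\Omega')$ and the
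tracked rows of $\bH_n$.

The triple $(\Omega',\bH,\bY_{\cS})$ has the same law as
$(\Omega,\bH,\bY_{\cS})$. Hence $\bY_{\cS}-\bF\bX'$ has the same law as
$\bZ_{\cS}$, and $\Omega'$ is independent of $\bH$. Therefore
\begin{gather}
\E\|\bF\bD\|_F^2\le4LT,\label{eq:collide}\\
I(\bH;\Omega,\Omega')=I(\bH;\Omega\mid\Omega')\le I(\Omega;\bH,\Omega')
\le I(\Omega;\bH,\bY_{\cS})=a.\label{eq:pair}
\end{gather}

\subsubsection*{Step 2 (A sequential description of $\bD$)}
In case (a), let $\bP_1,\dots,\bP_N\in\mathbb C^{M\times T}$ have i.i.d.
$\mathcal{CN}(0,1/m)$ entries, independent of everything so far. In case (b),
let $\bP_n=\mathbf 0$. Starting from $\bS_0=\bI_T$, define
\[
\bU_n=\bD_n+\bP_n\bS_{n-1}^{1/2},\qquad
\bS_n=\bS_{n-1}+\bU_n^\dagger\bU_n,\qquad
\tilde\bU_n=\bU_n\bS_{n-1}^{-1/2}.
\]
Thus each block is described only to the accuracy set by the size of the
earlier blocks. The determinants telescope:
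\begin{equation}\label{eq:tele}
\sum_{n=1}^N\log\det(\bI_T+\tilde\bU_n^\dagger\tilde\bU_n)=\log\det\bS_N .
\end{equation}
Let $\rho=\E\log\det\bS_N$, which is finite because the inputs have finite
power. Since
$\bD_i^\dagger\bD_i\preceq2\bU_i^\dagger\bU_i+2\|\bP_i\|^2\bS_{i-1}$, we have
for every $n$
\begin{equation}\label{eq:dom}
\sum_{i\le n}\bD_i^\dagger\bD_i\preceq\omega\bS_n,\qquad
\omega=2+2\sum_{i=1}^N\|\bP_i\|^2 .
\end{equation}
The variable $\omega$ is independent of $\bH$, and $\E\omega\le cN$.

In case (a), put $\Xi=(\Omega,\Omega',\bU_1,\dots,\bU_N)$. Given $\bH$,
$\Omega$, $\Omega'$ and $\bU_1,\dots,\bU_{n-1}$, the matrix $\tilde\bU_n$ is
a translate of $\bP_n$, whose entropy is $MT\log(\pi e/m)$. The chain rule,
(\ref{eq:pair}), Lemma \ref{lem:ent} and (\ref{eq:tele}) give
\begin{equation}\label{eq:cost}
I(\bH;\Xi)\le a+\sum_{n=1}^N\big[h(\tilde\bU_n)-h(\bP_n)\big]
\le a+m\rho+NMT\log2 .
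\end{equation}
In case (b), put $\Xi=(\Omega,\Omega')$, so that $I(\bH;\Xi)\le a$.

\subsubsection*{Step 3 (Upper bound on $\rho$)}
In case (a), let $L'=L$ and $\boldsymbol\Pi_n=\bI_L$. In case (b), let
$L'=L-m$, and let $\boldsymbol\Pi_n$ select $L'$ users of $\cS$ that BS $n$
does not track. Define
\[
f=L'\log\det\bS_N-\sum_{n=1}^N\zeta_n,\qquad
\zeta_n=\Big\|\boldsymbol\Pi_n\Big(\bF_n\bU_n+\sum_{i>n}\bF_i\bD_i\Big)
\bS_{n-1}^{-1/2}\Big\|_F^2 .
\]
We regard $f$ as a function of $(\bH,\Xi)$. Each $\bD_i$ is computed from
$(\Omega,\Omega',\bH_i)$ by the encoder. The $\bU_n$ are read from $\Xi$ in
case (a), and are equal to the $\bD_n$ in case (b).

We claim that $\E e^f\le1$ when $\bH$ is replaced by a copy independent of
$\Xi$. Condition on $\Xi$, and in case (b) also on all tracked rows. This
fixes every $\bU_n$ and $\bS_n$. Then $\zeta_n$ depends only on
$\bH_n,\dots,\bH_N$, and it depends on $\bH_n$ only through
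$\boldsymbol\Pi_n\bF_n\tilde\bU_n$. This is the step that uses the locality
of the CSI. For a standard complex Gaussian row $\mathbf g$ and any fixed row
$\mathbf b$,
\[
\E e^{-\|\mathbf g\tilde\bU_n+\mathbf b\|^2}
\le\det(\bI_T+\tilde\bU_n^\dagger\tilde\bU_n)^{-1}.
\]
Integrate over $\bH_1$, then over $\bH_2$, and so on. The $n$-th integration
contributes a factor of at most
$\det(\bI_T+\tilde\bU_n^\dagger\tilde\bU_n)^{-L'}$. The claim follows from
(\ref{eq:tele}).

Under the true joint law, we use the identity
\[
\bF_n\bU_n+\sum_{i>n}\bF_i\bD_i
=\bF\bD+\bF_n\bP_n\bS_{n-1}^{1/2}-\sum_{i<n}\bF_i\bD_i .
\]
By $\bS_{n-1}\succeq\bI_T$, (\ref{eq:collide}) and (\ref{eq:dom}),
\[
\E\zeta_n\le3\,\E\big[\|\bF\bD\|_F^2+\|\bF_n\bP_n\|_F^2+T\omega\|\bF\|^2\big]
\le cN^2(L+M)T .
\]
Now (\ref{eq:DV}) gives $L'\rho\le I(\bH;\Xi)+cN^3(L+M)T$. With the bounds on
$I(\bH;\Xi)$ from Step 2, we obtain in both cases
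\begin{equation}\label{eq:rho}
(L-m)\rho\le a+cN^3(L+M)T .
\end{equation}

\subsubsection*{Step 4 (The outputs of $\cB$)}
Let $\mathbf R=\bY_{\cB}-\bH_{\cB}\bX'=\bH_{\cB}\bD+\bZ_{\cB}$. Given
$(\bH,\bY_{\cS})$, the variable $\Omega'$ is independent of $\bY_{\cB}$. Hence
\[
I(\Omega;\bY_{\cB}\mid\bY_{\cS},\bH)
=h(\bY_{\cB}\mid\bY_{\cS},\bH,\Omega')-BT\log\pi e
\le h(\mathbf R)-BT\log\pi e .
\]
By (\ref{eq:dom}), $\mathbf R^\dagger\mathbf R\preceq\omega'\bS_N$, where
$\omega'=2\omega\|\bH_{\cB}\|^2+2\|\bZ_{\cB}\|^2$ satisfies
$\E\omega'\le cN^2(B+M)$. Therefore
\[
\log\det\Big(\bI_T+\frac{\mathbf R^\dagger\mathbf R}{B+T}\Big)
\le\log\det\bS_N+\frac{T\omega'}{B+T}.
\]
Applying Lemma \ref{lem:ent} to $\mathbf R/\sqrt{B+T}$ gives
\[
I(\Omega;\bY_{\cB}\mid\bY_{\cS},\bH)\le(B+T)\rho+T\,\E\omega'+BT\log2 .
\]
Insert (\ref{eq:rho}). Since $(B+T)/(L-m)\le6B/L$ and $B\le L$, the additive
terms are at most $cN^3(B+M)T$. This proves the lemma.

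\subsection{Proof of Theorem \ref{thm:outer}}\label{app:outer}

Order the clusters uniformly at random, and do the same for the users within
each cluster. List the users by taking one from each cluster in turn. Every
position then holds a uniformly distributed user. Fix the list for now. Let
$A=\lfloor K/B\rfloor$, let $\cS_i$ be the set of the first $iB$ users, and
let $\cB_i=\cS_i\setminus\cS_{i-1}$.

For $1\le i<A$, Lemma \ref{lem:key} applies to $(\cS_i,\cB_{i+1})$ with a
coefficient of at most $\kappa/i$. In case (a), this follows from
$iB-m\ge i(B-M-T)$. In case (b), we have $m=\lceil iB/s\rceil\le2iB/3$ and
$iB-m\ge(iB-1)(1-1/s)\ge i(B-1)(1-1/s)$.

Consider a reliable code over $Q$ slots. A superscript $Q$ denotes the whole
sequence, and all quantities are conditioned on the shared seed. Define
\begin{align*}
a_i&=\tfrac1{QT}\,h(\bY_{\cS_i}^Q\mid W_{\cS_i},\bH^Q)-iB\log\pi e,\\
b_i&=\tfrac1{QT}\,h(\bY_{\cB_{i+1}}^Q\mid\bY_{\cS_i}^Q,W_{\cS_i},\bH^Q)
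-B\log\pi e ,
\end{align*}
with $a_0=0$. Let $R(\cB)$ be the sum rate of the users in $\cB$. By Fano's
inequality,
\begin{equation}\label{eq:fano}
R(\cB_{i+1})\le\tfrac1{QT}\,
I(W_{\cB_{i+1}};\bY_{\cS_{i+1}}^Q\mid W_{\cS_i},\bH^Q)+o(1)
=a_i+b_i-a_{i+1}+o(1).
\end{equation}

Let $V_t=(W_{\cS_i},\bY_{\cS_i}^{t-1},\bH^{t-1})$, which is a function of
$\Omega_t$. Channels after slot $t$ are independent of everything up to slot
$t$. The chain rule and the fact that conditioning reduces entropy give
\begin{align*}
a_i&=\tfrac1{QT}\sum_t I\big(\Omega_t;\bY_{\cS_i}(t)\mid\bH(t),V_t\big)\ge0,\\
b_i&\le\tfrac1{QT}\sum_t
I\big(\Omega_t;\bY_{\cB_{i+1}}(t)\mid\bY_{\cS_i}(t),\bH(t),V_t\big).
\end{align*}
Hence $b_i\le(\kappa/i)a_i+\gamma$ for $i\ge1$, where $\gamma=cN^3(B+M)$. For
$i=0$, the Gaussian entropy bound, the inequality
$\log(1+xy)\le\log(1+x)+\log(1+y)$ and Jensen's inequality give
\[
b_0\le B\log(1+NP)+B\log\big(1+\E\|\bH_{\cB_1}\|^2/B\big)
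\le B\log(1+P)+\gamma .
\]

Let $w_1=1$ and $w_{i+1}=w_i/(1+\kappa/i)$. Multiply (\ref{eq:fano}) by
$w_{i+1}$ and sum over $0\le i<A$. The terms $a_1,\dots,a_{A-1}$ cancel and
$a_A\ge0$, so
\[
\sum_{i=1}^Aw_iR(\cB_i)\le B\log(1+P)+\gamma\sum_{i=1}^Aw_i+o(1).
\]
Averaged over the list, each $R(\cB_i)$ equals $B/K$ times the sum rate. It
remains to show that $\sum_iw_i\ge\sigma$. The recursion gives
$iw_i-(i+1)w_{i+1}=(\kappa-1)w_{i+1}$, so
\[
\sum_{i=1}^Aw_i=1+\frac{1-Aw_A}{\kappa-1}.
\]
Finally, since $A+\kappa\ge K/B$,
\[
Aw_A=\prod_{i=1}^{A-1}\Big(1-\frac{\kappa-1}{i+\kappa}\Big)
\le\Big(\frac{1+\kappa}{A+\kappa}\Big)^{\kappa-1}\le e^{-(\kappa-1)\Lambda}.
\]

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:partial}}
\label{app:main}

\subsubsection*{Proof of Theorem \ref{thm:main}}
In Theorem \ref{thm:inner}, take $G=\lceil M/2\rceil$ and
$J=\lfloor K/G\rfloor$. Then $JG\ge K/2$, $J\le2K/M$ and $M-G+1\ge G$. Hence
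$\tau\le\lambda+2+4s$ and $r^\star\ge\log P-\lambda-2$. This gives
\begin{equation}\label{eq:lows}
\frac{C_s(P)}{K}\ge\frac{\log P}{\lambda+2+4s}-5,
\end{equation}
which is trivial when $\log P\le\lambda+2$. The case $s=1$ is
(\ref{eq:mainlow}).

In Theorem \ref{thm:outer}(a), take $q=\lceil\lambda_T^2\rceil\ge64$,
$B=q(M+T)$ and $\kappa=(q+1)/(q-1)$. Then
$\Lambda=\lambda_T-\log\frac{2q^2}{q-1}$, so
$0<\lambda_T-2\log\lambda_T-\frac34\le\Lambda\le\lambda_T$. Using
$1-e^{-x}\ge x-x^2/2$,
\[
\sigma\ge1+\Lambda-\frac{\Lambda^2}{q-1}\ge\Lambda-\frac1{63}
\ge\lambda_T-2\log\lambda_T-1 .
\]
This proves (\ref{eq:mainup}), in fact for every $s$. If $T\le M$, then
$\lambda-\log2\le\lambda_T\le\lambda$, and the DoF statement follows.

\subsubsection*{Proof of Theorem \ref{thm:partial}, part 1}
By (\ref{eq:lows}), $K/D_s\le\lambda+2+4s$. The MAT scheme \cite{MAT} needs
only $K$ antennas that share the data and the stale CSI. It gives
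$K/D_s\le\phi_K\le1+\log K$.

Conversely, $K/D_s\ge1$. Together with (\ref{eq:mainup}) and
$\lambda_T\ge\lambda-\log(1+T)$, this shows that $K/D_s\ge c_T(1+\lambda)$
for some $c_T>0$. It remains to prove a lower bound of the order of
$\mu=\min\{s,\log K\}$. We may assume that $\mu\ge3$ and that $K$ is large in
terms of $T$. Take $B=(T+1)\lceil\mu\rceil+1$. Then
\[
\frac{s(B+T)}{(s-1)(B-1)}\le\frac{\mu+1}{\mu-1}\le1+\frac3\mu,
\]
so Theorem \ref{thm:outer}(b) applies with $\kappa=1+3/\mu$. For large $K$,
we have $\Lambda\ge\log\frac{K}{3B}\ge\mu/3$. Hence
$K/D_s\ge\sigma\ge(1-e^{-1})\mu/3$.

\subsubsection*{Proof of Theorem \ref{thm:partial}, part 2}
Since $K/s\le M$, ZF at one BS gives $D_s\ge K/s$. For the converse, fix
$0<\delta<1/3$. Apply Theorem \ref{thm:outer}(b) with
$B=\lceil\delta K\rceil$ and the smallest allowed $\kappa$. As $K\to\infty$,
we have $\kappa\to s/(s-1)\le2$, and therefore
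\[
\liminf\sigma\ge s-(s-1)(3\delta)^{1/(s-1)}.
\]
The additive term is at most $cN^3(1+1/\delta)$. Both claims follow by taking
$\delta$ small.

\subsection{Proof of Theorem \ref{thm:long}}\label{app:long}

The scheme combines monomial precoding \cite{Cadambe} with the sign reversal
of \cite{Nazer}. Its purpose is to make all users see the same interference.

Use one antenna at each of $T$ BSs, and let $h_{k,n}$ be the gain from BS $n$
to user $k$. Index the channel uses of a slot by
$\alpha\in\{0,\dots,p-1\}^K$, and write
$\bh_n^\alpha=\prod_kh_{k,n}^{\alpha_k}$. Let $\xi_{j,n}$, $1\le n\le T$, be
Gaussian code symbols of user $j$. Using only its local CSI, BS $n$ sends
\[
x_n(\alpha)=\bh_n^\alpha\sum_{j=1}^K(-1)^{\alpha_j}\xi_{j,n}.
\]
The power constraint holds if the symbol variance is a sufficiently small
constant times $P$. For $\beta\in\{0,\dots,p\}^K$, define
\[
\mu_j(\beta)=\sum_{n=1}^T\bh_n^\beta\xi_{j,n},\qquad
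\mu(\beta)=\sum_{j=1}^K(-1)^{\beta_j}\mu_j(\beta).
\]
With $e_k$ the $k$-th unit vector, user $k$ receives
$y_k(\alpha)=\sum_j(-1)^{\alpha_j}\mu_j(\alpha+e_k)+z_k(\alpha)$. Hence
\begin{equation}\label{eq:clean}
y_k(\alpha)-\mu(\alpha+e_k)=2(-1)^{\alpha_k}\mu_k(\alpha+e_k)+z_k(\alpha).
\end{equation}

After many such slots and the arrival of their CSI, one BS rounds all the
values $\mu(\beta)$ to Gaussian integers and sends them as a common message
to all users. Each value has entropy at most $\log P+O(1)$, and a common
message can be sent at rate $\log P-O(1)$ without CSI. This takes
$(1+o(1))(p+1)^K$ channel uses per original slot as $P\to\infty$.

By (\ref{eq:clean}), user $k$ now observes its own $T$ symbols through the
matrix $\mathbf A=[\bh_n^{\alpha+e_k}]_{\alpha,n}$, with an additive error of
bounded second moment. Distinct monomials are linearly independent, so
$\det\mathbf A$ is a nonzero polynomial in the Gaussian gains, and
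$\E\log|\det\mathbf A|>-\infty$. The mutual information is at least the
entropy of the noiseless observation minus that of the error, which is
$T\log P-O(1)$. Thus $D_1\ge Kp^K/\big(p^K+(p+1)^K\big)$.

\begin{thebibliography}{99}
\bibitem{Gesbert} D. Gesbert, S. Hanly, H. Huang, S. Shamai, O. Simeone, and
W. Yu, ``Multi-cell MIMO cooperative networks: A new look at interference,''
\emph{IEEE J. Sel. Areas Commun.}, vol. 28, no. 9, 2010.
\bibitem{LiuLau} A. Liu and V. Lau, ``Hierarchical interference mitigation
for massive MIMO cellular networks,'' arXiv:1306.2700.
\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter
channel state information is still very useful,'' \emph{IEEE Trans. Inf.
Theory}, vol. 58, no. 7, 2012.
\bibitem{Yi} X. Yi, P. de Kerret, and D. Gesbert, ``The DoF of network MIMO
with backhaul delays,'' arXiv:1210.5470.
\bibitem{Lee} N. Lee, R. Tandon, and R. W. Heath Jr., ``Distributed
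space-time interference alignment with moderately-delayed CSIT,''
arXiv:1405.0032.
\bibitem{Miretti} L. Miretti and S. Sta\'nczak, ``Unlocking the potential of
local CSI in cell-free networks with channel aging and fronthaul delays,''
arXiv:2404.12786.
\bibitem{deKerret} P. de Kerret, D. Gesbert, J. Zhang, and P. Elia, ``Optimal
DoF of the $K$-user broadcast channel with delayed and imperfect current
CSIT,'' arXiv:1604.01653.
\bibitem{Lashgari} S. Lashgari, R. Tandon, and S. Avestimehr, ``MISO
broadcast channel with hybrid CSIT: Beyond two users,'' arXiv:1504.04615.
\bibitem{Bazco} A. Bazco-Nogueras, P. de Kerret, D. Gesbert, and N. Gresset,
``On the degrees-of-freedom of the $K$-user distributed broadcast channel,''
arXiv:1601.07399.
\bibitem{Gou} T. Gou, S. A. Jafar, and C. Wang, ``On the degrees of freedom
of finite state compound wireless networks,'' arXiv:0909.4177.
\bibitem{MaddahAli} M. A. Maddah-Ali, ``On the degrees of freedom of the
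compound MIMO broadcast channels with finite states,'' arXiv:0909.5006.
\bibitem{Nazer} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath,
``Ergodic interference alignment,'' arXiv:0901.4379.
\bibitem{Vahid} A. Vahid, M. A. Maddah-Ali, and A. S. Avestimehr,
``Approximate capacity region of the MISO broadcast channels with delayed
CSIT,'' arXiv:1405.1143.
\bibitem{He} C. He, S. Yang, and P. Piantanida, ``A novel transmission scheme
for the $K$-user broadcast channel with delayed CSIT,'' arXiv:1705.05255.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. Tse, ``Wireless network
information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory},
vol. 57, no. 4, 2011.
\bibitem{Davoodi} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under
channel uncertainty: Settling conjectures on the collapse of degrees of
freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory},
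vol. 62, no. 10, 2016.
\bibitem{Cadambe} V. R. Cadambe and S. A. Jafar, ``Interference alignment and
degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans.
Inf. Theory}, vol. 54, no. 8, 2008.
\end{thebibliography}
\end{document}
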